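\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}

\title{Coxeter quotients and bridge number in minimal diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Blair, Kjuchukova and Ozawa that every knot has an embedding which minimizes crossing number and bridge number at once. Our counterexamples are hyperbolic alternating knots of bridge number $2n+2$ whose groups cannot be generated by fewer than $3n$ Wirtinger generators of any minimal diagram. The lower bound comes from a large family of dihedral quotients, and the bridge number is detected by a symmetric quotient. We also construct links whose minimal diagrams all have Wirtinger number at least quadratic in the bridge number.
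\end{abstract}
\maketitle

\section{Introduction}

The bridge number $\beta(L)$ of a link $L$ is the least number of local maxima of the height function $z$ on an embedding of $L$ in $\mathbb{R}^3$. The crossing number is the least number of crossings in the projection of an embedding to the $xy$-plane, and a diagram attaining it is called minimal. Blair, Kjuchukova and Ozawa conjectured that for every knot a single embedding attains both minima~\cite[Conjecture 1.5]{BKO}. They showed that the least number of maxima of an embedding with a given knot diagram $D$ is the Wirtinger number $\omega(D)$, a quantity which can be computed from $D$ by a finite search~\cite[Theorem 1.3]{BKO}. The conjecture therefore says that every knot $K$ has a minimal diagram with $\omega(D)=\beta(K)$. They also conjectured that this equality holds for every minimal diagram of a prime alternating knot~\cite[Conjecture 1.6]{BKO}.

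The first conjecture holds for all prime knots with at most 12 crossings~\cite{BKVV} and for more than 450,000 prime knots with at most 16 crossings~\cite{BKO}; see also~\cite{BKM}. Individual minimal diagrams can fail to realize the bridge number. In~\cite{BKO} this is shown for a prime satellite knot and, with an arbitrarily large gap, for composite knots. Each of those knots has another minimal diagram which does realize it. More recently, Blair, Kjuchukova and Pfaff~\cite{BKP} introduced the plain sphere number $\rho(D)\leq\omega(D)$, whose minimum over all diagrams is again the bridge number, and found minimal diagrams of prime knots for which it improves on $\omega(D)$.

We show that both conjectures are false, and that they remain false for $\rho$ and for any other refinement of the same kind. Let $\gamma(D)$ be the least number of Wirtinger generators of $D$ which generate the link group, with no restriction on the relations used. If $\mu(L)$ denotes the meridional rank, then every diagram $D$ of $L$ satisfies
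\begin{equation}\label{chain}
\mu(L)\leq\gamma(D)\leq\rho(D)\leq\omega(D).
\end{equation}

\begin{theorem}\label{knots}
For every $n\geq 3$ there is a hyperbolic alternating knot $K$ with
$$\beta(K)=\mu(K)=2n+2$$
such that $\gamma(E)\geq 3n$ for every minimal diagram $E$ of $K$. If $n$ is even, then $\gamma(E)=\rho(E)=\omega(E)=3n$.
\end{theorem}

In particular, every embedding of $K$ which minimizes crossing number has at least $n-2$ more maxima than necessary. For links, the Wirtinger numbers of minimal diagrams do not even obey a linear bound.

\begin{theorem}\label{links}
For every $n\geq 2$ there is a link $L$ with $\beta(L)=4n+1$ such that $\omega(E)\geq n^2$ for every minimal diagram $E$ of $L$.
\end{theorem}

Both families are built from cyclic chains of $n$ tangles, each obtained by cutting two strings of a $6$-plat. In space, every tangle contributes only two bridges; see Proposition~\ref{upper}. For Theorem~\ref{knots}, we match this bound with a Coxeter quotient, as in the work of Baader, Blair and Kjuchukova~\cite{BBK}. No single quotient of that kind is asked to do more. Instead, we choose the twisting so that each pair of strands in a tangle is defeated by a dihedral quotient of its own, which forces every tangle to contribute three Wirtinger generators. The flyping theorem then carries the estimate to all minimal diagrams. For Theorem~\ref{links}, we replace one component of a chain by many parallel copies and control the minimal diagrams through linking numbers.

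\section{Lower bounds from Coxeter quotients}\label{lower}

We draw diagrams on the sphere $S^2$. The \emph{strands} of a diagram are the arcs into which it is cut by its undercrossings. Suppose that some strands, called \emph{seeds}, are colored. A \emph{coloring move} colors one understrand at a crossing where the overstrand and the other understrand are already colored. The Wirtinger number $\omega(D)$ is the least number of seeds from which all of $D$ can be colored by such moves~\cite{BKVV}. We write $\overline D$ for the result of changing all crossings of $D$. The numbers in~\eqref{chain} are unaffected by homeomorphisms of $S^2$, including those which reverse orientation.

A homomorphism from the link group which sends meridians to involutions is the same thing as a labeling of the strands by involutions, such that at each crossing the label of the overstrand conjugates the label of one understrand to that of the other. Labelings by reflections in Coxeter groups go back to Brunner~\cite{Br}. They bound the meridional rank as follows.

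\begin{proposition}[{\cite[Proposition 1]{BBK}}]\label{coxeter}
If the group of $L$ maps onto a Coxeter group of rank $r$, with meridians going to reflections, then $\mu(L)\geq r$.
\end{proposition}

We only need the case of the symmetric group on $r+1$ letters, which cannot be generated by fewer than $r$ transpositions.

To bound $\gamma(D)$ we use Coxeter groups of rank two. For an odd prime $p$, a \emph{Fox $p$-coloring} assigns a value in $\F_p$ to each strand, so that at every crossing the values of the understrands add up to twice the value of the overstrand. Labeling a strand of value $x$ by the reflection $t\mapsto 2x-t$ of $\F_p$ defines a homomorphism to a dihedral group. If a nonzero Fox coloring vanishes on a nonempty set of strands, then the corresponding Wirtinger generators all map to one reflection, while the image of the link group contains another. Hence they do not generate the group.

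\begin{definition}
A tangle diagram with four ends is \emph{evasive} if for any two of its crossings there are an odd prime $p$ and a nonzero Fox $p$-coloring of the tangle which vanishes at the four ends and on the overstrands of both crossings.
\end{definition}

The prime is allowed to depend on the crossings. A coloring which is constant on the ends of a tangle extends to any diagram containing it. This observation is due to Silver; see~\cite[Section 13]{Kr} and~\cite{KL}. It gives the following bound.

\begin{lemma}\label{three}
If a connected alternating diagram $D$ contains $n$ disjoint evasive tangles, each with at least two crossings, then $\gamma(D)\geq 3n$.
\end{lemma}

\begin{proof}
Each strand of $D$ passes over exactly one crossing. Given fewer than $3n$ strands, one of the tangles therefore contains at most two of the corresponding crossings. Choose a nonzero Fox coloring of that tangle which vanishes at its ends and on the overstrands of these crossings, and extend it by zero to $D$. The result vanishes on all the given strands, so their Wirtinger generators do not generate the group.
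\end{proof}

\section{Upper bounds on bridge number}\label{chains}

We now describe our diagrams. Fix an even integer $m\geq 2$. Consider braids with six positions, numbered from left to right, and standard generators $\sigma_1,\dots,\sigma_5$. For $1\leq \ell\leq 2m+1$, \emph{layer} $\ell$ is the braid
$$\sigma_1^{a(\ell,1)}\sigma_3^{a(\ell,3)}\sigma_5^{a(\ell,5)}\quad\text{if $\ell$ is odd},\qquad\qquad \sigma_2^{-a(\ell,2)}\sigma_4^{-a(\ell,4)}\quad\text{if $\ell$ is even}.$$
The \emph{lengths} $a(\ell,i)$ are integers, always at least two. We write $R(\ell,i)$ for the twist region formed by the power of $\sigma_i$ in layer $\ell$.

Stack the layers from top to bottom. Close the braid above by three disjoint caps, joining positions $2$ and $3$, positions $4$ and $5$, and positions $1$ and $6$. Close it below by three cups in the same pattern. Finally, cut the strings in positions $1$ and $6$ at the level between layers $m$ and $m+1$, which we call the \emph{cut level}. The result is a \emph{plat tangle} $Q$; see Figure~\ref{plat}. Its upper half $Q^+$ consists of the caps and layers $1,\dots,m$, and its lower half $Q^-$ of the remaining layers and the cups.

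\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[x=7mm,y=5mm,thick]
\draw (0.5,1) rectangle (6.5,2.8);
\draw (0.5,-1) rectangle (6.5,-2.8);
\node at (3.5,1.9) {\small layers $1,\dots,m$};
\node at (3.5,-1.9) {\small layers $m+1,\dots,2m+1$};
\foreach \i in {2,3,4,5} \draw (\i,1)--(\i,-1);
\foreach \s in {1,-1}{
\draw (2,2.8*\s) .. controls (2,3.6*\s) and (3,3.6*\s) .. (3,2.8*\s);
\draw (4,2.8*\s) .. controls (4,3.6*\s) and (5,3.6*\s) .. (5,2.8*\s);
\draw (1,2.8*\s) .. controls (1,4.9*\s) and (6,4.9*\s) .. (6,2.8*\s);
\draw (1,\s) .. controls (1,0.5*\s) .. (-0.6,0.5*\s);
\draw (6,\s) .. controls (6,0.5*\s) .. (7.6,0.5*\s);}
\node[left] at (-0.6,0.5) {\small NW};
\node[left] at (-0.6,-0.5) {\small SW};
\node[right] at (7.6,0.5) {\small NE};
\node[right] at (7.6,-0.5) {\small SE};
\end{tikzpicture}
\caption{A plat tangle.\label{plat}}
\end{center}
\end{figure}

\begin{definition}
Let $Q_1,\dots,Q_n$, with $n\geq2$, be plat tangles with the same $m$. Their \emph{chain} is the diagram obtained by joining the ends NE and SE of $Q_k$ to the ends NW and SW of $Q_{k+1}$, respectively, without new crossings. Indices are read modulo $n$.
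\end{definition}

A chain is connected. It is also alternating, because the signs of the layers alternate and each cap, cup or connecting edge joins an odd position to an even one.

\begin{proposition}\label{upper}
A link represented by a chain of $n$ plat tangles has bridge number at most $2n+2$.
\end{proposition}

\begin{proof}
A tangle in a ball is trivial if its arcs are parallel into the boundary along disjoint disks. Each half $Q_k^\pm$ is a trivial tangle with three arcs.

Suppose that two trivial tangles are glued along small boundary disks, each containing one endpoint. The result is again trivial, by the argument which proves the easy half of Schubert's formula for connected sums~\cite{Sch}. Indeed, on either side we may assume that the disks of parallelism meet the gluing disk in a single radius, and that the two radii agree. The two disks of parallelism containing this radius then merge into one.

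Let $U^+\subset S^2$ be a disk neighborhood of the halves $Q_1^+,\dots,Q_n^+$ together with the $n-1$ edges joining $Q_k^+$ to $Q_{k+1}^+$ for $k<n$. Thicken $U^+$ to a ball $X^+$. By the previous paragraph, the link meets $X^+$ in a trivial tangle with $3n-(n-1)=2n+1$ arcs. Define $U^-$ and $X^-$ in the same way from the lower halves.

The annulus between $U^+$ and $U^-$ contains no crossings. It contains $4n$ arcs running from one boundary circle to the other, one arc with both ends on $\partial U^+$, and one with both ends on $\partial U^-$. We can therefore choose a height function on $S^3$, with $X^+$ at the top and $X^-$ at the bottom, such that the link has $2n+1$ maxima in $X^+$, one maximum between the balls, and none in $X^-$.
\end{proof}

The tangle in $X^+$ is trivial however complicated the layers are, but the isotopy which shows this does not respect the projection. This is the source of both theorems.

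\section{Minimal diagrams of chains}

We use three classical results. A link with a connected, prime, reduced alternating diagram is nonsplit and prime, and it is hyperbolic unless it is a $(2,q)$ torus link~\cite{Me}. Such a diagram is minimal, and all minimal diagrams of the link are prime, reduced and alternating~\cite{Ka,Mu,Th}. Finally, an orientation-preserving homeomorphism of $S^3$ between the links of two such diagrams is isotopic, through maps of pairs, to a composition of flypes and homeomorphisms preserving the projection sphere~\cite{MT}.

\begin{proposition}\label{rigid}
A chain $D$ is a prime, reduced alternating diagram. Every minimal diagram of the same link is carried onto $D$ or $\overline D$ by a homeomorphism of $S^2$ which matches corresponding components.
\end{proposition}

\begin{proof}
A twist region of length $a$ contains $a-1$ bigons and meets two \emph{side faces} and two \emph{end faces}. We first check two properties of the projection.
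\begin{enumerate}
\item The four faces at any crossing are distinct, and two faces share at most one edge.
\item A face adjacent to both side faces of a twist region is one of its bigons or one of its end faces.
\end{enumerate}

For $0\leq\ell\leq 2m+2$ and $1\leq i\leq5$ of opposite parity, let $F_k(\ell,i)$ be the face of $Q_k$ between positions $i$ and $i+1$ at the height of layer $\ell$. Heights $0$ and $2m+2$ are just above and just below the braid. The three faces $F_k(0,i)$ coincide, as do the three faces $F_k(2m+2,i)$; call these faces polar. Moreover, $F_k(m,5)=F_{k+1}(m,1)$. There are no other coincidences. The remaining faces are the bigons of the twist regions and two faces $N$ and $S$, north and south of the chain. For odd $\ell$, let $F_k(\ell,0)=F_k(\ell,6)$ denote $N$ if $\ell<m$, and $S$ if $\ell>m$.

In this notation, the region $R(\ell,i)$ of $Q_k$ has side faces $F_k(\ell,i\pm1)$ and end faces $F_k(\ell\pm1,i)$. The adjacencies are as follows: each bigon is adjacent to the two side faces of its region, and $F_k(\ell,i)$ is adjacent to those of the four faces $F_k(\ell\pm1,i\pm1)$ which are defined. A pair of faces occurs twice in this list only along a cap, a cup, or an edge bordering $N$ or $S$, and then both occurrences refer to the same edge. This proves (1).

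For (2), by left--right symmetry it suffices to consider $R(\ell,i)$ with $i\leq3$. Besides the bigons and end faces of this region, the neighbors of $F_k(\ell,i+1)$ are the bigons of $R(\ell,i+2)$ and the faces $F_k(\ell\pm1,i+2)$. Since $n\geq2$, the list shows that none of these is adjacent to $F_k(\ell,i-1)$ unless it is polar. In that case it is an end face of $R(\ell,i)$.

By (1), $D$ is prime and reduced. It remains to examine flypes. A flype is determined by a circle which passes through a crossing $c$, between two opposite corners, and meets two edges, together with a choice of the side to be turned over. The circle runs through three faces. Let $R$ be the twist region containing $c$.

If the two corners lie in the side faces of $R$, then by (2) the third face is a bigon or an end face of $R$. By (1), the circle then cuts off a possibly empty string of consecutive crossings of $R$. Otherwise one of the corners lies in a bigon, because $R$ has at least two crossings. The third face is then a side face of $R$, and by (1) the circle cuts off no crossings at all.

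In both cases, turning over the part cut off leaves the diagram unchanged. Turning over the other side has the effect of turning over the whole diagram, that is, of reflecting $S^2$ and changing all crossings. The same analysis applies to $\overline D$, so the proposition follows from the flyping theorem.
\end{proof}

\section{Incompatibility for alternating knots}

The following proposition, proved in Section~\ref{construction}, supplies the tangles that we need.

\begin{proposition}\label{evasive}
Let $m=48$, and prescribe a parity for each length $a(\ell,i)$. There is a plat tangle $Q$, whose lengths are multiples of $3$ with the prescribed parities, such that both $Q$ and $\overline Q$ are evasive.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{knots}]
Consider chains of $n$ plat tangles with $m=48$. The number of components depends only on the parities of the lengths. If there is more than one component, then two different components cross in some twist region, and changing the parity of that region merges them. Hence some choice of parities gives a knot. Choose $Q_1,\dots,Q_n$ with these parities by Proposition~\ref{evasive}. Let $D$ be their chain and $K$ the resulting knot.

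We first compute $\beta(K)$. Replacing each twist region by two vertical segments turns $D$ into $2n+2$ disjoint circles: two in each tangle, one running through all the upper halves, and one running through all the lower halves. Label these circles by the transpositions $(0\;1),(0\;2),\dots,(0\;\,2n+2)$. Any two of the labels $s,t$ satisfy $(st)^3=1$. A twist region whose length is a multiple of $3$ therefore returns the pair of labels at its top unchanged at its bottom. Thus the labeling extends over $D$, and it defines a surjection onto the symmetric group on $2n+3$ letters. Propositions~\ref{coxeter} and~\ref{upper} give
$$2n+2\leq\mu(K)\leq\beta(K)\leq 2n+2.$$
In particular, $K$ is not a $(2,q)$ torus knot, so it is hyperbolic.

By Lemma~\ref{three}, both $\gamma(D)$ and $\gamma(\overline D)$ are at least $3n$. By Proposition~\ref{rigid}, the same holds for every minimal diagram of $K$.

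Finally, let $n$ be even. In $D$ or $\overline D$, take as seeds the strands containing the caps of $Q_k$ for odd $k$ and the cups of $Q_k$ for even $k$. Working layer by layer from these $3n$ seeds, we color $Q_k^+$ for odd $k$ and $Q_k^-$ for even $k$. Each remaining half now has all six of its ends colored, and we color it layer by layer starting from the cut level. Hence $\omega(D),\omega(\overline D)\leq3n$, and~\eqref{chain} gives the stated equalities.
\end{proof}

The knots obtained in this way have very many crossings. We do not know the least crossing number of a counterexample to either conjecture.

\subsection{Proof of Proposition~\ref{evasive}}\label{construction}

Let $p$ be an odd prime. At each level between two layers, a Fox $p$-coloring is recorded by a \emph{level vector} $x\in\F_p^6$. Put $d_i=x_{i+1}-x_i$, and let $\tau_i^t$ be the linear map which adds $td_i$ to both $x_i$ and $x_{i+1}$. A single crossing sends a pair $(x,y)$ to $(y,2y-x)$ or to $(2x-y,x)$. Hence $R(\ell,i)$ acts on level vectors as $\tau_i^{\pm a(\ell,i)}$, with a sign which depends only on $i$ and on whether we work in $Q$ or $\overline Q$. If $x_i=x_{i+1}=0$ at the top of this region, the coloring vanishes throughout the region.

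The maps $\tau_i^t$ fix the constant vectors and preserve the five-dimensional space
$$V=\{x\in\F_p^6 : d_1+d_3+d_5=0\}.$$
The colorings of the three caps, and those of the three cups, form a three-dimensional subspace of $V$. An \emph{odd step} is a map $\tau_1^{t_1}\tau_3^{t_3}\tau_5^{t_5}$, and an \emph{even step} is a map $\tau_2^{t_2}\tau_4^{t_4}$. The braid action just described is a familiar one, generated by transvections. What we need is transitivity with a number of steps independent of $p$.

\begin{lemma}\label{transitive}
Any nonconstant vector in $V$ can be taken to any other by seven steps, alternately even and odd, beginning with an even one.
\end{lemma}

\begin{proof}
An even step fixes $(d_2,d_4)$ and changes $(d_1,d_3,d_5)$ by
$$t_2d_2(1,-1,0)+t_4d_4(0,1,-1).$$
An odd step fixes $(d_1,d_3,d_5)$ and changes $(d_2,d_4)$ by
$$t_1d_1(-1,0)+t_3d_3(1,-1)+t_5d_5(0,1).$$
Start with a nonconstant vector, so that not all $d_i$ vanish. After a suitable even step, $(d_1,d_3,d_5)\neq0$. At least two of these three entries are then nonzero, since their sum is zero. An odd step can now make $(d_2,d_4)=(1,1)$, and a further even step can make $(d_1,d_3,d_5)=(1,1,-2)$.

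Two vectors with $(d_1,d_3,d_5)=(1,1,-2)$ differ by adding a constant to each of the pairs $(x_1,x_2)$, $(x_3,x_4)$, $(x_5,x_6)$. As $p$ is odd, a single odd step takes one to the other. The inverse of a step is a step of the same parity, so three more steps reach the target vector.
\end{proof}

Divide the $97$ layers into twelve \emph{zones}. Zone $z$ consists of layers $8z-7,\dots,8z$, and layer $97$ is added to the last zone. By Lemma~\ref{transitive}, the residues modulo $p$ of the lengths in any one zone can be chosen so that the zone takes a given nonconstant vector in $V$ to another given one. Assign to the zones, from top to bottom, the \emph{scales}
$$1,\;2,\;3,\;3,\;2,\;1,\qquad 1,\;2,\;3,\;3,\;2,\;1.$$
The cut level lies between the sixth and seventh zones. Twist regions and crossings inherit the scale of their zone.

For $r\in\{1,2,3\}$, deleting the four zones of scale $r$ leaves five \emph{stretches}, some of which may contain no layers. The first contains the caps, the third contains the cut level, and the fifth contains the cups. All layers in these three stretches have scale less than $r$. All layers in the second and fourth stretches have scale greater than $r$.

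We choose the lengths in three stages, fixing those of scale $r$ at stage $r$. At that stage, a \emph{site} is either a crossing of scale less than $r$ or an entire twist region of scale greater than $r$. A \emph{request} consists of at most two sites and a choice of $Q$ or $\overline Q$. The lengths of smaller scale are already fixed, so there are finitely many requests. Assign to each request a prime $p>3$, never using a prime twice in the whole construction. We will require all lengths of scale greater than $r$ to be divisible by $p$.

Fix a request and its prime $p$. We look for a Fox $p$-coloring of each stretch, with level vectors in $V$, which vanishes on the sites of the request lying in that stretch. For a crossing, this means vanishing on its overstrand. In the third stretch we also require $x_1=x_6=0$ at the cut level. These are homogeneous linear conditions, which we count as follows.
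\begin{enumerate}
\item In the first and fifth stretches, the colorings form a space of dimension three, and there are at most two conditions.
\item In the third stretch, they form a space of dimension five, and there are at most four conditions.
\item In the second and fourth stretches, every twist region will act as the identity modulo $p$, so a coloring is given by one vector $x\in V$. It vanishes on $R(\ell,i)$ if $x_i=x_{i+1}=0$, whatever multiple of $p$ the length turns out to be. Thus there are at most four conditions on a space of dimension five.
\end{enumerate}
In each stretch there is therefore a nonzero solution. If at least one condition was imposed, its level vectors are nonconstant, since a constant level vector gives a constant coloring of the stretch. If no condition was imposed, we simply choose a solution with nonconstant level vectors.

Now apply Lemma~\ref{transitive} to the four zones of scale $r$. It gives residues modulo $p$ for their lengths such that the five colorings join to a coloring of the whole tangle. This coloring is nonzero, and it vanishes at the four ends and on the requested sites.

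By the Chinese remainder theorem, we can choose positive lengths of scale $r$ which have these residues for all requests of stage $r$, are divisible by $3$ and by all primes from earlier stages, and have the prescribed parities. This completes stage $r$.

To see that the resulting tangles $Q$ and $\overline Q$ are evasive, take two crossings in either of them, and choose $r\in\{1,2,3\}$ different from the scales of both. Each of the two crossings is a site of stage $r$ or lies in one. The coloring constructed for the corresponding request has the required properties. \qed

\section{A quadratic gap for links}

Fix $n\geq2$, and put $w=2n$ and $m=22w$. Let $D$ be the chain of $n$ plat tangles in which all lengths equal two, and let $L_0$ be the link it represents. The layers are pure braids, so $L_0$ has $2n+2$ components. There is a component $A$ running through positions $1$ and $6$ of all the upper halves, and a component $A'$ doing the same in the lower halves. In each $Q_k$ there are two more: $B_k$ in positions $2$ and $3$, and $C_k$ in positions $4$ and $5$.

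The component $A$ has no self-crossings. Let $L$ be obtained from $L_0$ by replacing $A$ with $w$ copies $A_1,\dots,A_w$, parallel in the diagram. For each $j$, the sublink $L_j$ obtained by deleting all copies except $A_j$ is a copy of $L_0$.

\begin{lemma}\label{cable}
The link $L$ has bridge number $4n+1$. If $E$ is a minimal diagram of $L$, then for every $j$ the subdiagram $E_j$ representing $L_j$ is minimal.
\end{lemma}

\begin{proof}
By Proposition~\ref{upper}, $L_0$ has an embedding with exactly one maximum on each component. The parallel copies of $A$ can be chosen with one maximum each, since any twisting can be placed along a monotone arc of $A$. Thus $\beta(L)$ equals the number of components, which is $w+2n+1=4n+1$.

Let $c$ be the number of crossings of $D$, which is the crossing number of $L_0$, and let $e$ be the number of those involving $A$. All crossings of $A$ with $B_k$ are copies of $\sigma_1$ between the same two strings, so they have the same sign. The same is true for $C_k$, and $A$ does not cross $A'$. Hence
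$$e=2\sum_{k=1}^n\bigl(|\operatorname{lk}(A,B_k)|+|\operatorname{lk}(A,C_k)|\bigr).$$
It follows that in any diagram of $L$ each $A_j$ has at least $e$ crossings with the components $B_k$ and $C_k$. So $E$ has at least $(w-1)e$ more crossings than $E_j$. On the other hand, the diagram defining $L$ has $c+(w-1)e$ crossings. Since $E$ is minimal, $E_j$ has at most $c$ crossings.
\end{proof}

The next proposition says that a coloring cannot travel far along $A$ without the help of many seeds on the other components.

\begin{proposition}\label{block}
Suppose that $D$ or $\overline D$ can be completely colored from a given set of seeds, and that for at least $\lambda$ indices $k$ fewer than $w$ seeds lie on $B_k\cup C_k$. Then at least $\lambda/2$ seeds lie on $A$.
\end{proposition}

\begin{proof}
Fix a sequence of coloring moves which colors the diagram. Divide the first $21w$ layers of each $Q_k^+$ into $w$ blocks of $21$ layers. For each of the $\lambda$ indices, choose a block in which no seed of $B_k\cup C_k$ is wholly contained. Let the \emph{window} $W_k$ be the set of strands of $A$ which meet $Q_k^+$ in or above this block. These strands are consecutive along $A$: they run up one side of $Q_k^+$, over the outer cap, and down the other side. Different windows are disjoint, since $A$ has undercrossings on both sides of layer $m-1$, which lies below all the blocks.

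We claim that a window without seeds cannot be colored in order from one end to the other. Let $T_1,\dots,T_6$ be the six strings of the pure braid in $Q_k^+$, so that $T_1$ and $T_6$ belong to $A$. In every region $R(\ell,i)$, each of $T_i$ and $T_{i+1}$ passes under the other. Let $u$ be the middle layer of the chosen block. Suppose that $W_k$ is colored in order starting from its end on $T_6$; the other case is symmetric. Consider the moment at which the strands of $T_6$ meeting layer $u$ have just been colored. We show by induction on $i$ that, at this moment,
\begin{center}
no strand of $T_i$ meeting layers $u-h_i,\dots,u+h_i$ is colored, where $h_i=12-2i$.
\end{center}

For $i=1$ this holds because the strands in question come later in the window. Assume it for some $i\leq5$. Choose layers $\ell\in\{u-h_i,u-h_i+1\}$ and $\ell'\in\{u+h_i-1,u+h_i\}$ with the parity of $i$. The string $T_{i+1}$ passes under $T_i$ at a crossing $x$ of $R(\ell,i)$ and at a crossing $x'$ of $R(\ell',i)$. The strands of $T_{i+1}$ between $x$ and $x'$ lie in the block, so none of them is a seed. The first of them to be colored must therefore be colored by a move at $x$ or $x'$. The overstrands at both crossings are still uncolored, so no such move has taken place. This proves the statement for $i+1$. For $i=6$ it contradicts our choice of moment, and the claim follows.

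Let $t$ be the number of seeds on $A$; necessarily $t\geq1$. At most $t$ windows contain a seed. Each of the other windows lies in one of the at most $t$ runs of consecutive non-seed strands of $A$. Every strand in such a run has a neighbor which is colored before it. Along the run, the times of coloring therefore increase up to a single last strand and then decrease. By the claim, every window in the run contains this last strand, so the run contains at most one window. Hence $\lambda\leq2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{links}]
By Lemma~\ref{cable}, $\beta(L)=4n+1$. Let $E$ be a minimal diagram of $L$, and take a set of seeds from which $E$ can be completely colored. Let $\lambda$ be the number of indices $k$ for which fewer than $w$ seeds lie on $B_k\cup C_k$.

Fix $j$, and call a strand of $E_j$ colored once it contains a colored strand of $E$. Each coloring move in $E$ either has no effect on $E_j$ or is a coloring move there. Thus $E_j$ can be completely colored using, on each component, no more seeds than we have in $E$. By Lemma~\ref{cable} and Proposition~\ref{rigid}, we may identify $E_j$ with $D$ or $\overline D$, with $A_j$ corresponding to $A$. Proposition~\ref{block} shows that at least $\lambda/2$ seeds lie on $A_j$.

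Summing over the $w$ copies of $A$ and the other $n-\lambda$ indices, the total number of seeds is at least
$$\frac{w\lambda}{2}+w(n-\lambda)\geq\frac{wn}{2}=n^2.\qedhere$$
\end{proof}

The proof of Theorem~\ref{links} depends on linking numbers, and it concerns $\omega$ rather than $\gamma$. We do not know whether, for knots, the least Wirtinger number of a minimal diagram can grow faster than linearly in the bridge number.

\begin{thebibliography}{99}

\bibitem{BBK} S.~Baader, R.~Blair and A.~Kjuchukova, \emph{Coxeter groups and meridional rank of links}, Math. Ann. \textbf{379} (2021); arXiv:1907.02982.

\bibitem{BKM} R.~Blair, A.~Kjuchukova and N.~Morrison, \emph{Coxeter quotients of knot groups through 16 crossings}, arXiv:2208.09032.

\bibitem{BKO} R.~Blair, A.~Kjuchukova and M.~Ozawa, \emph{The incompatibility of crossing number and bridge number for knot diagrams}, Discrete Math. \textbf{342} (2019). Numbering refers to arXiv:1710.11327.

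\bibitem{BKP} R.~Blair, A.~Kjuchukova and E.~Pfaff, \emph{The plain sphere number of a link}, Pacific J. Math. \textbf{342} (2026), no.~2; arXiv:2504.10517.

\bibitem{BKVV} R.~Blair, A.~Kjuchukova, R.~Velazquez and P.~Villanueva, \emph{Wirtinger systems of generators of knot groups}, Comm. Anal. Geom. \textbf{28} (2020); arXiv:1705.03108.

\bibitem{Br} A.~M.~Brunner, \emph{Geometric quotients of link groups}, Topology Appl. \textbf{48} (1992), 245--262.

\bibitem{Ka} L.~H.~Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{KL} L.~H.~Kauffman and P.~Lopes, \emph{The prevalence of persistent tangles}, arXiv:1904.05951.

\bibitem{Kr} D.~A.~Krebes, \emph{An obstruction to embedding 4-tangles in links}, J. Knot Theory Ramifications \textbf{8} (1999); arXiv:math/9902119.

\bibitem{Me} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

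\bibitem{MT} W.~Menasco and M.~Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. (2) \textbf{138} (1993), 113--171.

\bibitem{Mu} K.~Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology \textbf{26} (1987), 187--194.

\bibitem{Sch} H.~Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. \textbf{61} (1954), 245--288.

\bibitem{Th} M.~B.~Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology \textbf{26} (1987), 297--309.

\end{thebibliography}

\end{document}
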